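\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\st}{{\rm st}}
\newcommand{\rt}{{\rm rt}}
\newcommand{\spd}{{\rm sp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Sorting Versus Routing on a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put one key on each vertex of a connected graph $G$. In each round, along the
edges of a matching fixed in advance, keys are either swapped or put in order
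by a comparator. The \emph{sorting number} $\st(G)$ is the least number of
rounds in which every input can be sorted. It is at least the \emph{routing
number} $\rt(G)$, the number of rounds needed to carry out a known permutation
in the worst case.

We determine how much harder sorting can be than routing. If $G$ has $n$
vertices and a spanning tree of maximal degree $\Delta$, then
\[
  \st(G)=O\left(\rt(G)\cdot\frac{\log n}{\log(2+\rt(G)/\Delta)}\right),
\]
and this is tight throughout the range of $n$, $\rt(G)$ and $\Delta$. In
particular $\st(G)=O(\rt(G)\log n)$ for all graphs, and
$\st(G)=\Theta(\rt(G))$ for all planar graphs of bounded degree.

We also show that if $G$ contains a path on $d$ vertices, then
$\st(G)=O(n\log n/\log(d+n/\Delta))$. This replaces the bounds $O(\Delta n)$
and $O(n\log(n/d))$ of Banerjee, Richards and Shinkar by optimal ones.
Finally, we find the sorting number of every tree, up to a factor of
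$(\log n)^{o(1)}$, in terms of a weighted vertex cut.
\end{abstract}

\section{Introduction}\label{sec:intro}

Keys are stored on the vertices of a graph, one on each vertex, and we wish to
sort them quickly using only the edges of the graph. A round consists of a
matching. Each of its edges either swaps its two keys, or compares them and
sends the smaller one to a prescribed endpoint. The rounds are chosen before
the keys are seen. The \emph{sorting number} $\st(G)$, defined by Banerjee and
Richards~\cite{BR}, is the least number of rounds after which every input
appears in increasing order along some fixed ordering of the vertices.

Several classical theorems are statements about this parameter. The complete
graph on $n$ vertices has sorting number $\Theta(\log n)$~\cite{AKS}, the path
has $\Theta(n)$~\cite{Knuth}, and the square grid has
$\Theta(\sqrt n)$~\cite{TK}. For general graphs, the depth of such networks
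bounds the overhead of simulating parallel algorithms on a given architecture;
see, e.g.,~\cite{Beals}.

A natural benchmark is the \emph{routing number} $\rt(G)$ of Alon, Chung and
Graham~\cite{ACG}. This is the least $t$ such that every permutation of the
keys can be carried out by swapping along $t$ matchings, which may depend on
the permutation. A sorting network carries out every permutation on a suitable
input, so $\st(G)\ge\rt(G)$. On the path and on the grid the two parameters
have the same order. On the complete graph and on the star they differ by a
factor of $\Theta(\log n)$.

The best general upper bounds that we know of are due to Banerjee, Richards and
Shinkar~\cite{BRS}. For a graph with $n$ vertices they prove
\begin{equation}\label{eq:old}
  \st(G)=O\Big(\rt(G)\cdot\frac{n\log n}{\nu}\Big),\qquad
  \st(G)=O(\Delta n),\qquad
  \st(G)=O(n\log(n/d)),
\end{equation}
where $\nu$ is the size of a largest matching, $\Delta$ is the maximal degree,
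and $d$ is the length of a longest path. The first bound is
$O(\rt(G)\log n)$ only when $G$ has a matching of linear size. The other two
are tight in extreme cases, such as the path and the star. This leaves open how
large $\st(G)$ can be for a given routing number, degree or path length. It
also leaves a gap of up to $\log n$ for the sorting number of a given tree.

\subsection{Our results}\label{sec:results}

We first settle the relation between sorting and routing.
Theorem~\ref{thm:main} says that if $G$ has a spanning tree of maximal degree
$\Delta$, then
\[
  \st(G)=O\left(\rt(G)\cdot\frac{\log n}{\log(2+\rt(G)/\Delta)}\right).
\]
Theorem~\ref{thm:tight} gives matching examples for all values of the three
parameters, up to constant factors. Thus the factor $\log n$ seen on the clique
and on the star is the worst possible. The loss is only a constant when
$\rt(G)\ge\Delta n^{\eps}$. For instance, sorting is as fast as routing on
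every planar graph of maximal degree at most $n^{1/2-\eps}$, and not just on
the grid (Corollary~\ref{cor:minor}).

We then turn to the other two bounds in~\eqref{eq:old}. In
Theorem~\ref{thm:degree-path} we prove that a graph with a spanning tree of
maximal degree $\Delta$ and a path on $d$ vertices satisfies
\[
  \st(G)=O\left(\frac{n\log n}{\log(d+n/\Delta)}\right).
\]
The dependence on each of $\Delta$ and $d$ is optimal, already for trees. In
particular, a tree has sorting number $\Theta(n)$ whenever
$\Delta\le n^{1-\eps}$ or $d\ge n^{\eps}$. For $\Delta=d=\sqrt n$, say, the
bounds in~\eqref{eq:old} give only $O(n\log n)$.

These are worst-case statements, and a particular tree may sort much faster.
Our last result, Theorem~\ref{thm:tree}, applies to each tree separately. We
define a weighted vertex cut parameter $\rho=\rho(T)$, with
$1\le\rho\le\log(n+1)$, and show that
\[
  \Omega\Big(\frac{n\log n}{\rho}\Big)\ \le\ \st(T)\ \le\
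  \frac{n\log n}{\rho}\cdot 2^{O(1+\sqrt{\log\rho})}.
\]
Unlike the preceding results, this one is not tight up to a constant factor.
The two sides differ by $2^{O(\sqrt{\log\log n})}$ at most, and we do not know
whether this factor can be removed.

\subsection{Earlier work}\label{sec:earlier}

Our upper bounds use Chv\'atal's exposition~\cite{Chv} of a network of Ajtai,
Koml\'os and Szemer\'edi whose gates sort $k$ keys at a time. The plan of
alternating fixed permutations with sorts of small sets goes back at least to
Leighton~\cite{Lei}. It is also used in~\cite{BRS}, where blocks of keys are
routed to subgraphs and merged in pairs. What we add is a way to find enough
suitable subgraphs in an arbitrary graph. For trees we prove more: either there
are many disjoint subtrees that sort quickly, or there is a cut certifying that
the whole tree sorts slowly.

To move small sets of keys we use a claim of Benjamini, Shinkar and
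Tsur~\cite{BST}. Walking around a spanning tree in order to imitate a path is a
device of Angel and Shinkar~\cite{AS}, which gives the bound $O(\Delta n)$
in~\cite{BRS}. Our lower bound adapts the counting method used for external
memory~\cite{HK,AV}. A loss of the form $2^{O(\sqrt{\log\log n})}$, caused by a
constant loss at each level of a recursion, also occurs for sorting networks on
the hypercube~\cite{LP}.

\section{Definitions and Notation}\label{sec:definitions}

The graphs on which we sort or route are connected and have at least two
vertices. Logarithms are to base $2$, and implicit constants are absolute unless
stated otherwise. We write $G-S$ for the graph obtained by deleting the vertex
set $S$. A \emph{network} on $G$ is a fixed sequence of rounds as in the
introduction, and its \emph{depth} is the number of rounds. As in~\cite{BRS},
both comparators and unconditional swaps are allowed.

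We use the following known facts. Every $n$-vertex graph has $\rt(G)\le 3n$,
and the complete graph has routing number at most $2$~\cite{ACG}. We have
$\rt(G)\le\st(G)$~\cite{BRS}. Odd--even transposition sort has depth $k$ on a
path with $k$ vertices~\cite{Knuth}.

A \emph{sorter} is a gate that sorts the keys on a set of wires, and a
\emph{layer} is a family of sorters on disjoint sets of wires.

\begin{theorem}[\cite{AKS,Chv}]\label{thm:chvatal}
For all $2\le k\le n$ there is a sorting network on $n$ wires that has
$O(\log n/\log k)$ layers, in which every sorter has at most $k$ wires.
\end{theorem}

The bound in~\cite{Chv} is $(48+o(1))\log_k n+115$, where the $o(1)$ term
depends only on $k$. For bounded $k$ one can use~\cite{AKS}. To run such a
network on a graph we maintain a correspondence between wires and vertices that
does not depend on the input. A sorter is executed by sorting its keys along
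some fixed list of vertices and updating the correspondence.

\begin{claim}[{\cite[Section 2]{BST}}]\label{claim:BST}
Let $U,W$ be sets of $s\ge1$ vertices each in a tree of diameter $D$. There are
$D+2(s-1)$ rounds of swaps that bring the keys on $U$ to $W$, in some order.
\end{claim}

We need a version that prescribes the order and leaves all other keys in place.

\begin{claim}\label{claim:sparse}
In a tree of diameter $D$, a permutation $\pi$ that moves $s$ keys can be
carried out in $2D+7s$ rounds.
\end{claim}

\begin{proof}
Let $U$ be the support of $\pi$, and let $W$ be a subtree with $s$ vertices.
The swaps of Claim~\ref{claim:BST} induce a permutation $\phi$ of the vertices
with $\phi(U)=W$. Apply them, carry out $\phi\pi\phi^{-1}$ inside $W$ in $3s$
rounds, and apply the initial swaps in reverse order.
\end{proof}

The next claim lets a single run of a sorting network execute several sorters.

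\begin{claim}\label{claim:classes}
Divide the keys on a graph $Y$ into classes according to their initial vertices.
There is a network of depth $\st(Y)$ that sorts each class along a fixed list of
vertices, and never compares keys from different classes. At every time, the
class of the key on each vertex is independent of the input.
\end{claim}

\begin{proof}
Number the classes, and run an optimal sorting network with the keys ordered
first by class and then by value. By induction on the rounds, the class on each
vertex is independent of the input. Hence every comparator that receives two
different classes can be replaced by a swap or omitted.
\end{proof}

\section{Bottlenecks and Some Concrete Examples}\label{sec:examples}

A small set of vertices can slow down both routing and sorting. For routing the
argument is standard; compare~\cite{ACG}.

\begin{claim}\label{claim:routing-cut}
Let $S$ be a nonempty set of vertices of $G$. If some permutation takes $q$ keys
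out of their components of $G-S$, then $\rt(G)\ge q/|S|$. Consequently, $G-S$
has at most $\rt(G)\cdot|S|$ components, and every $n$-vertex tree has routing
number $\Omega(n)$.
\end{claim}

\begin{proof}
Each of the $q$ keys is on $S$ at the end of some round, and $S$ holds $|S|$
keys at a time. If $G-S$ has $q\ge2$ components, apply this to a cyclic shift of
one key from each component. In a tree, take a vertex whose deletion leaves
components of size at most $n/2$. For $n\ge3$ these components can be split into
two groups with $\Omega(n)$ vertices each, and we exchange $\Omega(n)$ keys
between the groups.
\end{proof}

For sorting, the sizes of the components behind the bottleneck also matter.

\begin{definition}\label{def:rho}
Let $S$ be a nonempty set of vertices of $G$. For $v\in S$ let $m_S(v)$ be the
size of the largest component of $G-S$ that contains a neighbor of $v$, or $0$
if there is none. The \emph{weight} of $S$ is
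\[
  w(S)=\sum_{v\in S}\log(2+m_S(v)).
\]
We denote by $\rho(G)$ the minimal weight of a nonempty set.
\end{definition}

Taking $S$ to be a single vertex shows that $1\le\rho(G)\le\log(n+1)$.

\begin{proposition}\label{prop:bottleneck}
Let $S$ be nonempty, and suppose that all components of $G-S$ have at most
$\ell$ vertices, where $\ell\ge1$. Then
\[
  \st(G)\ge\frac{n\log(n/(e\ell))}{w(S)}.
\]
In particular, if $n\ge16$ and $\ell\le\sqrt n$, then
$\st(G)\ge n\log n/(8w(S))$.
\end{proposition}

\begin{proof}
Run a sorting network of depth $t$ on $n$ distinct keys. The $n!$ inputs have
the same output, so they induce $n!$ different maps from initial to final
vertices. We encode these maps.

Number the vertices, and name each key by its initial vertex. For each round
and each $v\in S$, record whether the key on $v$ is exchanged. If it is
exchanged with a key in a component $C$ of $G-S$, record also the rank of that
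key's name among the names present in $C$ before the round. The matching is
fixed, so there are at most $2+m_S(v)$ possible records for $v$ in each round.

By induction, the records determine after every round the name on each vertex
of $S$ and the set of names in each component. It remains to specify the final
arrangement inside the components, which can be done in at most
$\prod_C|C|!\le\ell^n$ ways. Thus $(n/e)^n\le n!\le 2^{t\,w(S)}\ell^n$.
\end{proof}

\begin{corollary}\label{cor:tree-lower}
Every $n$-vertex tree $T$ satisfies $\st(T)=\Omega(n\log n/\rho(T))$.
\end{corollary}

\begin{proof}
We may assume $n\ge16$. Let $S$ have minimal weight. If all components of $T-S$
have at most $\sqrt n$ vertices, use Proposition~\ref{prop:bottleneck}.
Otherwise a larger component is adjacent to $S$, so
$\rho(T)\ge\frac12\log n$, and $\st(T)\ge\rt(T)=\Omega(n)$ suffices.
\end{proof}

A \emph{spider} consists of a hub and $\Delta\ge2$ pendant paths, called legs,
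with $\ell$ vertices each. Let $G_{p,\Delta,\ell}$ consist of $p$ such spiders
whose hubs are joined into a clique.

\begin{proposition}[A clique of spiders]\label{prop:spiders}
Let $s=1+\Delta\ell$, so that $G=G_{p,\Delta,\ell}$ has $N=ps$ vertices. Then
$\rt(G)=\Theta(s)$ and $\st(G)=\Omega(s\log N/\log(2+\ell))$.
\end{proposition}

\begin{proof}
Claim~\ref{claim:routing-cut} gives $\rt(G)=\Omega(s)$. For $p=1$ the graph is a
tree, and for $p\ge2$ we exchange the keys of two spiders and let $S$ be one of
their hubs.

For the upper bound, view the vertices as a $p\times s$ array whose rows are the
spiders, and whose columns consist of corresponding vertices. Every permutation
of an array is a product of three permutations, acting within rows, within
columns, and within rows (see the bound for Cartesian products in~\cite{ACG}).
A permutation within rows takes $3s$ rounds.

To permute within columns, treat the legs one after another, in all spiders
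simultaneously. On the path formed by the leg and the hub, swap alternately
along the odd and the even edges for $2(\ell+1)$ rounds. Each key on this path
visits the hub and returns to its starting point. Hence the $p$ keys of each
column are on the hubs together at some time. At the first such time, pause for
two rounds and permute them in the clique. This takes at most
$2\Delta(\ell+1)+2s\le6s$ rounds in total.

Finally, the set of hubs has weight $p\log(2+\ell)$. If $N\ge16$ and
$\ell\le\sqrt N$, the bound on $\st(G)$ follows from
Proposition~\ref{prop:bottleneck}. Otherwise it follows from $\st(G)\ge\rt(G)$.
\end{proof}

\section{The Range of $\st(G)$}\label{sec:range}

In this section we find how large $\st(G)$ can be in terms of $\rt(G)$.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph that has a spanning tree of maximal degree
$\Delta$. Then
\[
  \st(G)=O\left(\rt(G)\cdot\frac{\log n}{\log(2+\rt(G)/\Delta)}\right).
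\]
In particular, $\st(G)=O(\rt(G)\log n)$ for every connected graph.
\end{theorem}

Put $\sigma=\min\{\Delta,\rt(G)\}$. For every nonempty $S$,
\begin{equation}\label{eq:tough}
  G-S\text{ has at most }\sigma|S|\text{ components.}
\end{equation}
Indeed, deleting $S$ from the spanning tree leaves at most $\Delta|S|$
components, and Claim~\ref{claim:routing-cut} gives the other bound. The theorem
rests on two claims.

\begin{claim}\label{claim:groups}
For every integer $2\le a\le n$ there are disjoint connected sets in $G$, each
of size between $a$ and $3a^2\sigma$, that cover at least $n/2$ vertices.
\end{claim}

\begin{claim}\label{claim:local}
The vertices of any $q$-vertex connected graph can be ordered so that any family
of disjoint intervals of the order, each of size at most $k$, can be sorted in
$4kq$ rounds. The keys outside the intervals end where they started.
\end{claim}

We derive the theorem first, and prove the claims afterwards.

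\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge5$. We show that for every integer $2\le k\le n/2$,
\begin{equation}\label{eq:general}
  \st(G)=O\left((\rt(G)+k^3\sigma)\cdot\frac{\log n}{\log k}\right).
\end{equation}
Take the sets of Claim~\ref{claim:groups} with $a=2k$, and order each of them by
Claim~\ref{claim:local}. Consider a layer of the network of
Theorem~\ref{thm:chvatal}. Assign its sorters greedily to disjoint intervals in
these sets. Unless we run out of sorters, a set $Q$ receives more than
$|Q|-k\ge|Q|/2$ wires, so more than $n/4$ wires are assigned. Route their keys
to the intervals in $\rt(G)$ rounds, and sort the intervals in all the sets in
parallel, in $4k\cdot12k^2\sigma$ rounds. Four such passes complete the layer.
This proves~\eqref{eq:general}.

Now take $k=\max\{2,\floor{(\rt(G)/\sigma)^{1/3}}\}$. We have $k\le n/2$ since
$\rt(G)\le3n$. Also $k^3\sigma\le8\,\rt(G)$ and
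$\log k=\Omega(\log(2+\rt(G)/\Delta))$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:groups}]
Choose a maximal family of disjoint connected sets of size exactly $a$, and call
them seeds. After the seeds are deleted, every component has fewer than $a$
vertices. Let $b=2a^2\sigma$. We grow a group from each seed by going over these
components one at a time. If a component is adjacent to a seed whose group has
fewer than $b$ vertices, add it to one such group. Otherwise discard it. The
groups are connected, and their sizes lie between $a$ and $b+a\le3a^2\sigma$.

Let $S$ be the union of the seeds whose groups reach size at least $b$. Then
$|S|\le an/b$. If $S$ is empty, nothing is discarded. Otherwise every discarded
component is a component of $G-S$, because all its outside neighbors are in $S$.
By~\eqref{eq:tough} there are at most $\sigma an/b=n/(2a)$ of them, so at most
$n/2$ vertices are discarded.
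\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:local}]
Let $v_1,\dots,v_q$ be the order of first visits in a depth-first search. Then
$\sum_i\dist(v_i,v_{i+1})\le2q$. A comparator between two vertices at distance
$t$ takes $2t-1$ rounds: swap one key along a shortest path until the two keys
are adjacent, compare them, and undo the swaps. Run odd--even transposition sort
on every interval, one comparator at a time. Each pair $v_i,v_{i+1}$ is compared
at most $k$ times, so at most $4kq$ rounds are used.
\end{proof}

Since $\sigma\le\rt(G)\le3n$, the next theorem covers the whole range of the
parameters up to constant factors.

\begin{theorem}\label{thm:tight}
For all integers $2\le\Delta\le r\le n$ there is a graph $G$ with $\Theta(n)$
vertices and a spanning tree of maximal degree at most $\Delta+2$, such that
\[
  \rt(G)=\Theta(r)\qquad\text{and}\qquad
  \st(G)=\Theta\left(\frac{r\log n}{\log(2+r/\Delta)}\right).
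\]
\end{theorem}

\begin{proof}
Take $G_{p,\Delta,\ell}$ with $p=\ceil{n/r}$ and $\ell=\ceil{r/\Delta}$. Each
spider has between $r$ and $3r$ vertices, so $G$ has between $n$ and $6n$. The
spiders, together with a path through their hubs, form the required spanning
tree. Apply Proposition~\ref{prop:spiders} and Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:minor}
Fix a graph $H$ and $\eps>0$. Every connected $n$-vertex graph $G$ with no
$H$-minor and with maximal degree at most $n^{1/2-\eps}$ satisfies
$\st(G)=\Theta(\rt(G))$. The constants depend only on $H$ and $\eps$.
\end{corollary}

\begin{proof}
By~\cite{AST}, the vertices of $G$ can be partitioned into sets $U,W,S$ with
$|U|,|W|\le2n/3$ and $|S|=O_H(\sqrt n)$, with no edge between $U$ and $W$.
Claim~\ref{claim:routing-cut} gives $\rt(G)=\Omega_H(\sqrt n)$. Hence
$\rt(G)/\Delta=\Omega_H(n^{\eps})$, and Theorem~\ref{thm:main} applies.
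\end{proof}

\section{Sorting on Trees}\label{sec:trees}

Every tree has routing number $\Theta(n)$, so its sorting number lies between
$\Omega(n)$ and $O(n\log n)$. We first find the worst case for a given degree or
path length. In Section~\ref{sec:every-tree} we treat each tree separately.

\begin{theorem}\label{thm:degree-path}
Let $G$ be an $n$-vertex graph that has a spanning tree of maximal degree
$\Delta$ and contains a path on $d\ge2$ vertices. Then
\[
  \st(G)=O\left(\frac{n\log n}{\log(d+n/\Delta)}\right).
\]
The bound is tight for every spider, where $d$ is the number of vertices on a
longest path.
\end{theorem}

The main tool is the following lemma, in which several subtrees serve as
machines that sort batches of keys for the whole tree.

\begin{lemma}\label{lemma:machines}
Let $X$ be a tree with $N$ vertices and diameter at most $k$, where $k\ge2$. Let
$Y_1,\dots,Y_m$, with $m\ge1$, be disjoint subtrees with $k$ vertices each, and
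put $t_i=\st(Y_i)$. Then
\[
  \st(X)=O\left(\frac{\log N}{\log k}\cdot
  \Big(N+\frac{N}{k\sum_i1/t_i}+\max_i t_i\Big)\right).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:chvatal} it suffices to execute one layer of sorters, each
on at most $k$ wires, within a constant multiple of the inner sum.

Pack the sorters greedily into \emph{jobs} of at most $k$ wires. Two consecutive
jobs have more than $k$ wires together, so the number of jobs is
$J\le2N/k+1\le3N/k$. Once the keys of a job are on $Y_i$, the job can be
executed there in $t_i$ rounds. To do so, apply Claim~\ref{claim:classes} with
one class for each sorter of the job and a singleton class for every other key
on $Y_i$.

Ignore for the moment the time needed to load the jobs, and use list
scheduling~\cite{Gra}: whenever some $Y_i$ is free and a job is waiting, start
that job on $Y_i$. If the last job starts at time $\tau$, then all the subtrees
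are busy until time $\tau$. Thus $Y_i$ has started at least $\tau/t_i$ jobs by
then, and $\tau\le J/\sum_i(1/t_i)$. All jobs end by time $\tau+\max_i t_i$.
The schedule does not depend on the keys.

Call a key \emph{idle} if it does not belong to a running job. Idle keys take
part in no comparison, and the positions of their wires do not depend on the
input. They may therefore be permuted among themselves between two rounds
without affecting the running jobs.

Just before a job starts on $Y_i$, its keys and all the keys on $Y_i$ are idle.
At this point we pause all running jobs. We exchange each key of the new job
that is outside $Y_i$ with a key on $Y_i$ that does not belong to the new job.
This permutation moves at most $2k$ keys. By Claim~\ref{claim:sparse} it takes
$O(k)$ rounds, after which all other keys are back in place. The pauses add
$O(Jk)=O(N)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree-path}]
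We may assume $n\ge5$. Extend the given path to a spanning tree $X$. Let $Y_1$
be a longest path in $X$, with $k\ge d$ vertices. Then $X$ has diameter $k-1$
and $\st(Y_1)\le k$. Lemma~\ref{lemma:machines} with $m=1$ gives
\begin{equation}\label{eq:path}
  \st(G)=O(n\log n/\log d).
\end{equation}
Next, apply~\eqref{eq:general} with $k=\max\{2,\floor{(n/\Delta)^{1/3}}\}$.
Since $\rt(G)+k^3\sigma=O(n)$, we get $\st(G)=O(n\log n/\log(2+n/\Delta))$. The
better of the two bounds is the one claimed.

A spider with $\Delta$ legs of $\ell$ vertices has $d+n/\Delta=\Theta(\ell)$.
The matching lower bound is Proposition~\ref{prop:spiders} with $p=1$.
\end{proof}

\subsection{The sorting number of an arbitrary tree}\label{sec:every-tree}

We now show that the bound of Corollary~\ref{cor:tree-lower} is nearly attained
by every tree.

\begin{theorem}\label{thm:tree}
There are absolute constants $c,C>0$ such that every $n$-vertex tree $T$, with
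$\rho=\rho(T)$, satisfies
\[
  c\cdot\frac{n\log n}{\rho}\ \le\ \st(T)\ \le\
  C^{1+\sqrt{\log\rho}}\cdot\frac{n\log n}{\rho}.
\]
In particular, a family of trees has sorting number $\Theta(n\log n)$ if and
only if $\rho$ is bounded on the family.
\end{theorem}

Define the \emph{speed} of a tree $Y$ with $k\ge2$ vertices to be
\[
  \spd(Y)=\frac{k\log k}{\st(Y)}.
\]
For a tree $X$ with at least $k$ vertices, let $\spd_k(X)$ be the largest speed
of a $k$-vertex subtree of $X$. The theorem says that $\spd(T)$ is roughly
$\rho(T)$. The first of two lemmas shows that the speeds of disjoint subtrees
add up, until loading them becomes the bottleneck.

\begin{lemma}\label{lemma:add}
There is an absolute constant $A\ge2$ with the following properties. Every tree
has speed at least $1/A$. Moreover, let $k\ge2$ and $K\ge k^3$, let $X$ be a
tree with at least $K$ vertices, and let $Y_1,\dots,Y_m$ be disjoint $k$-vertex
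subtrees of $X$. Then
\[
  \spd_K(X)\ge\frac1A\min\Big\{\log k,\ \sum_i\spd(Y_i)\Big\}.
\]
\end{lemma}

The second lemma finds a set of small weight in a tree that has no fast subtree
of a given size.

\begin{lemma}\label{lemma:cut}
Let $L\ge5$ be real, and let $j\ge0$ and $K\ge2$ be integers. Let $X$ be a tree
with at least $K$ vertices, and put $R=\spd_K(X)$. Suppose that
\[
  9AR\le\log K\qquad\text{and}\qquad AR<L^j.
\]
Then there is a nonempty set $S$ such that all components of $X-S$ have fewer
than $K$ vertices, and whose weight in $X$ is at most $3A^2L(A^j-1)R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The lower bound is Corollary~\ref{cor:tree-lower}. Put $R=\spd(T)$ and
$x=\sqrt{\log\rho}$. For the upper bound it suffices to show that
\[
  \rho\le18A^3(2A)^xR.
\]
This is clear if $AR\ge\rho$. It also holds if $9AR>\log n$, since
$\rho\le\log(n+1)\le2\log n$. In the remaining case, apply Lemma~\ref{lemma:cut}
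with $X=T$, $K=n$, $L=5\cdot2^x$ and $j=\floor{x}+1$. Its hypotheses hold
because $L^j\ge2^{x^2}=\rho>AR$. We obtain
$\rho\le3A^{j+2}LR\le15A^3(2A)^xR$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:add}]
By~\eqref{eq:path} with $d=2$, every tree has speed $\Omega(1)$. If $X$ contains
a path on $k$ vertices, extend it to a subtree with $K$ vertices.
By~\eqref{eq:path} this subtree has speed $\Omega(\log k)$, as required.

So assume that $X$ has diameter less than $k$, and that $m\ge1$. If $m>k$, keep
only $k$ of the subtrees. Their speeds sum to $\Omega(k)=\Omega(\log k)$, so
this changes the minimum by at most a constant factor. The subtrees, together
with paths joining $Y_1$ to the others, have at most $2k^2\le K$ vertices.
Extend their union to a subtree $X'$ with exactly $K$ vertices, and apply
Lemma~\ref{lemma:machines} to $X'$. Here $1/t_i=\spd(Y_i)/(k\log k)$ and
$\max_i t_i=O(k\log k)=O(K)$. Therefore
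\[
  \st(X')=O\left(K\log K\cdot
  \Big(\frac1{\log k}+\frac1{\sum_i\spd(Y_i)}\Big)\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cut}]
We use induction on $j$. Since $AR\ge1$, the case $j=0$ is vacuous. Let
$j\ge1$, and put $k=\ceil{2^{2AR}}$. Then
\[
  \log k\ge2AR,\qquad\log(k+1)\le3AR,\qquad k^3\le2^{9AR}\le K.
\]
For any disjoint $k$-vertex subtrees $Y_1,\dots,Y_m$ of $X$, the minimum in
Lemma~\ref{lemma:add} is at most $AR$. Since $\log k>AR$, it follows that
\begin{equation}\label{eq:packing}
  \sum_i\spd(Y_i)\le AR.
\end{equation}

Call a $k$-vertex subtree \emph{fast} if its speed exceeds $R/L$.
By~\eqref{eq:packing}, a family of disjoint fast subtrees has at most $AL$
members. Hence some set $S_0$ of at most $AL$ vertices meets every fast subtree,
by the following standard argument. Root $X$. Choose a fast subtree whose top
vertex is deepest, put that vertex in $S_0$, and discard all fast subtrees that
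contain it. Repeat until none is left. A remaining subtree that meets the chosen
one must contain its top vertex, so the chosen subtrees are disjoint.

Let $X_1,\dots,X_q$ be the components of $X-S_0$ that have at least $k$
vertices, and put $R_i=\spd_k(X_i)$. By~\eqref{eq:packing} we have
$\sum_iR_i\le AR$. No $X_i$ contains a fast subtree, so $R_i\le R/L$. Thus
\[
  9AR_i\le9AR/5\le\log k\qquad\text{and}\qquad AR_i<L^{j-1}.
\]
Apply the induction hypothesis to $X_i$, with $k$ in place of $K$, and let $S_i$
be the resulting set. Put $S=S_0\cup S_1\cup\dots\cup S_q$. All components of
$X-S$ have fewer than $k\le K$ vertices. In particular $S$ is nonempty.

Each vertex of $S_0$ contributes at most $\log(k+1)\le3AR$ to $w(S)$. For
$i\ge1$, a vertex of $S_i$ contributes the same amount as it does in $X_i$,
because all its neighbors outside $X_i$ belong to $S_0$. Using $A\ge2$, we get
\begin{align*}
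  w(S)&\le AL\cdot3AR+3A^2L(A^{j-1}-1)\sum_iR_i\\
      &\le3A^2L(1+A^j-A)R\ \le\ 3A^2L(A^j-1)R.\qedhere
\end{align*}
\end{proof}

Our last example shows that $\rho$ detects structure that the degree and the
longest path do not.

\begin{proposition}[A caterpillar]\label{prop:caterpillar}
Let $T$ be an $n$-vertex tree consisting of a path on $h\le\log n$ vertices,
each with the same number of leaves attached. Then $\st(T)=\Theta(n\log n/h)$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. The path has weight $h\log3$, which gives the
lower bound. For the upper bound let $k=\floor{n^{1/3}}$. The tree contains $h$
disjoint stars with $k$ vertices, each of speed at least $1/A$.
Lemma~\ref{lemma:add} with $K=n$ gives $\spd(T)=\Omega(h)$.
\end{proof}

For $h=\floor{\log n}$ this tree sorts in $O(n)$ rounds, while
Theorem~\ref{thm:degree-path} gives only $O(n\log n/\log\log n)$.

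\section{Other Variants and Open Problems}\label{sec:open}

One may fix the matchings in advance, but let each matched edge decide whether
to swap with full knowledge of the input. Our lower bounds use only that the
matchings are fixed and that all $n!$ permutations are realized, and our upper
bounds remain valid in this model. Hence Theorems~\ref{thm:main},
\ref{thm:tight}, \ref{thm:degree-path} and~\ref{thm:tree} also hold for the
depth of such switching networks on a graph.

Two questions remain.

\begin{problem}
Is $\st(T)=\Theta(n\log n/\rho(T))$ for every tree? Our proof loses a constant
factor each time one network of Theorem~\ref{thm:chvatal} is used to implement
the sorters of another.
\end{problem}

\begin{problem}
Does Corollary~\ref{cor:minor} hold for maximal degree up to $n^{1-\eps}$? It
does for trees, by Theorem~\ref{thm:degree-path}, and spiders show that it
cannot hold for maximal degree $n^{1-o(1)}$.
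\end{problem}

\begin{thebibliography}{99}

\bibitem{AV}
A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
{\em Communications of the ACM}, 31(9):1116--1127, 1988.

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Sorting in $c\log n$ parallel steps.
{\em Combinatorica}, 3(1):1--19, 1983.

\bibitem{ACG}
N.~Alon, F.~R.~K. Chung, and R.~L. Graham.
Routing permutations on graphs via matchings.
{\em SIAM Journal on Discrete Mathematics}, 7(3):513--530, 1994.

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for nonplanar graphs.
{\em Journal of the American Mathematical Society}, 3(4):801--808, 1990.

\bibitem{AS}
O.~Angel and I.~Shinkar.
A tight upper bound on acquaintance time of graphs.
{\em Graphs and Combinatorics}, 32(5):1667--1673, 2016.

\bibitem{BR}
A.~Banerjee and D.~Richards.
Routing and sorting via matchings on graphs.
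arXiv:1604.04978, 2016.

\bibitem{BRS}
A.~Banerjee, D.~Richards, and I.~Shinkar.
Sorting networks on restricted topologies.
In {\em SOFSEM 2019}, LNCS 11376, pages 54--66, 2019. arXiv:1612.06473.

\bibitem{Beals}
R.~Beals, S.~Brierley, O.~Gray, A.~Harrow, S.~Kutin, N.~Linden, D.~Shepherd,
and M.~Stather.
Efficient distributed quantum computing.
{\em Proceedings of the Royal Society A}, 469, 2013. arXiv:1207.2307.

\bibitem{BST}
I.~Benjamini, I.~Shinkar, and G.~Tsur.
Acquaintance time of a graph.
{\em SIAM Journal on Discrete Mathematics}, 28(2):767--785, 2014.

\bibitem{Chv}
V.~Chv\'atal.
Lecture notes on the new AKS sorting network.
Technical report, Rutgers University, 1992. doi:10.7282/T379487B.

\bibitem{Gra}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
{\em Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{HK}
J.-W. Hong and H.~T. Kung.
I/O complexity: the red-blue pebble game.
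In {\em Proceedings of the 13th ACM Symposium on Theory of Computing},
pages 326--333, 1981.

\bibitem{Knuth}
D.~E. Knuth.
{\em The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem{Lei}
T.~Leighton.
Tight bounds on the complexity of parallel sorting.
{\em IEEE Transactions on Computers}, C-34(4):344--354, 1985.

\bibitem{LP}
T.~Leighton and C.~G. Plaxton.
Hypercubic sorting networks.
{\em SIAM Journal on Computing}, 27(1):1--47, 1998.

\bibitem{TK}
C.~D. Thompson and H.~T. Kung.
Sorting on a mesh-connected parallel computer.
{\em Communications of the ACM}, 20(4):263--271, 1977.

\end{thebibliography}

\end{document}
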